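\documentclass[letterpaper,11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ds}{\mathbf{s}^{-1}}
\newcommand{\maps}{\colon}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\LnA}{\mathsf{Lie}_{n}\mathsf{Alg}}
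\newcommand{\lnaft}{\mathsf{Lie}_{n}\mathsf{Alg}^{\mathrm{fin}}}
\newcommand{\Chain}{\mathsf{Ch}_{\geq 0}}

\title{A short proof that finite type Lie $n$-algebras\\ form a category of fibrant objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rogers proved that finite type Lie $n$-algebras and their weak $L_\infty$-morphisms form a category of fibrant objects, with weak equivalences and fibrations detected on the underlying chain complexes. We give a short, self-contained proof of this theorem. Every morphism is factored by a single exponential, a truncated coalgebra version of Sullivan's cylinder. Pullbacks of fibrations come from a single change of coordinates on a cofree coalgebra. The argument uses no obstruction theory, homotopy transfer, or strictification of fibrations, and it never expands a higher bracket. It applies equally to Lie $n$-algebras that are not of finite type.
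\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Quillen \cite{Quillen} and Sullivan \cite{Sullivan}, simply connected rational homotopy types have been described by positively graded dg Lie algebras and by their Chevalley--Eilenberg (co)algebras. If we admit elements of degree zero, and ask for the Jacobi identity only up to coherent homotopy, we arrive at Lie $n$-algebras. These include all ordinary Lie algebras, so they need not be nilpotent. Henriques \cite{Henriques} integrated those of finite type to simplicial Banach manifolds. In order to study the homotopical properties of this integration with Zhu \cite{RZ}, Rogers \cite{Rogers} showed that finite type Lie $n$-algebras form a category of fibrant objects in the sense of Brown \cite{Brown}.

The substance of that theorem is the existence of path objects and of pullbacks along fibrations. Neither is formal. The usual path object $L \otimes \kk[t,dt]$ is not of finite type and has elements of degree $-1$. A fibration need not be surjective in degree zero, and since the morphisms are weak, the fiber product of the underlying complexes has no evident brackets. Rogers, adapting methods of Vallette \cite{Vallette}, builds path objects one arity at a time, using obstruction theory and a symmetrized contracting homotopy. For pullbacks he first makes the fibration strict, and then checks by a long calculation that a conjugated codifferential preserves the expected subcoalgebra.

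Analogous theorems have since been proved for complete $L_\infty$-algebras by Rogers \cite{RogersComplete}, for curved pro-nilpotent ones by Getzler \cite{Getzler}, for dg manifolds of positive amplitude by Behrend, Liao and Xu \cite{BLX}, and for $L_\infty$ spaces by Jiang \cite{Jiang}. The most economical treatment we know is Getzler's. He solves recursively for the structure maps of the pullback and then verifies the $L_\infty$ identities for its projection. For finite-dimensional path objects he appeals to homotopy transfer from polynomial forms, a tool that also appears in \cite{BLX,Jiang}. Our aim is to show that, for Lie $n$-algebras, none of this machinery or calculation is needed.

\subsection*{Overview and main results}

Sec.\ \ref{sec:prelim} lists the four textbook facts about cofree coalgebras that the proof uses. From them we derive the following result (Thm.\ \ref{thm:main}), which is \cite[Thm.\ 5.2]{Rogers}.

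\begin{theorem*}
Fix a field of characteristic zero and $n \in \N \cup \{\infty\}$. Finite type Lie $n$-algebras, with weak $L_\infty$-morphisms $f=(f_1,f_2,\ldots)$, form a category of fibrant objects whose
\begin{itemize}
\item[-] weak equivalences are the $f$ for which $f_1$ is a quasi-isomorphism, and whose
\item[-] fibrations are the $f$ for which $f_1$ is onto in every degree $\geq 1$.
\end{itemize}
The same is true without the finite type condition.
\end{theorem*}

In Prop.\ \ref{prop:factor}, we factor an arbitrary weak morphism. We take the product of its target with an acyclic complex and apply an automorphism $e^{Dh+hD}$, where $D$ is the codifferential and $h$ is induced by a linear map. This exponential is a classical device. It defines Sullivan's cylinder for free commutative dg algebras (\cite{Sullivan}, \cite[Sec.\ 2.2]{FOT}) and Tanr\'e's cylinder for free dg Lie algebras \cite[Sec.\ II.5]{Tanre}, and Guan \cite{Guan} used it to describe gauge equivalence in complete $L_\infty$-algebras. The point here is that, in coalgebra form, it can be truncated so as to stay among Lie $n$-algebras, and it converges with no nilpotence hypothesis.

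In Prop.\ \ref{prop:equalizer}, we construct the equalizer of two morphisms whose linear parts have a difference that is onto in positive degrees. The idea is that of the implicit function theorem: we use the difference of the two morphisms as part of a coordinate system. The view of $L_\infty$-algebras as formal manifolds behind this is Kontsevich's \cite{Kontsevich}, and related coordinate changes occur in \cite{Vallette,Rogers,Jiang}. Pullbacks of fibrations are a special case (Cor.\ \ref{cor:pullback}).

Finally, in Sec.\ \ref{sec:CFO}, we check Brown's axioms and compare the argument with its predecessors.

\section{Preliminaries and notation} \label{sec:prelim}

\subsection{Graded linear algebra}

We work over a field $\kk$ of characteristic zero, with homological gradings and the Koszul sign rule. Linear maps have degree $0$ unless we say otherwise. The suspension of a graded vector space $L$ is given by $(\bs L)_i = L_{i-1}$. We write $\Chain$ for the category of non-negatively graded chain complexes.

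\subsection{Cofree coalgebras and their morphisms}

A \textbf{coalgebra} will mean a non-negatively graded cocommutative coalgebra $(C,\Delta,\epsilon)$ whose counit identifies $C_0$ with $\kk$. Such a coalgebra is automatically coaugmented and conilpotent. A \textbf{coderivation} is a homogeneous linear map $D \maps C \to C$ with $\Delta D = (D \otimes \id + \id \otimes D)\Delta$. A \textbf{dg coalgebra} is a coalgebra with a \textbf{codifferential}, that is, a square-zero coderivation of degree $-1$.

Let $V$ be concentrated in degrees $\geq 1$. The graded symmetric algebra $S(V)=\bigoplus_{k \geq 0} S^k(V)$ is a coalgebra, with $\Delta$ the algebra map determined by $\Delta v = v \otimes 1 + 1 \otimes v$. For a linear map $F \maps C \to S(V)$ we put $F^1 := \pr_V F \maps C \to V$. When $C=S(U)$, the restriction $F^1_1 \maps U \to V$ of $F^1$ is the \textbf{linear part} of $F$. The following facts are standard; see \cite[App.\ B]{Quillen} or \cite[Sec.\ 22]{FHT} for background.

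\begin{enumerate}[label=(C\arabic*)]
\item \label{C1} \emph{Cofreeness.} The assignment $F \mapsto F^1$ is a bijection from coalgebra morphisms $C \to S(V)$ to linear maps $C \to V$. The component of $F$ in $S^k(V)$ is $1/k!$ times the $k$th convolution power of $F^1$.

\item \label{C2} \emph{Inverse functions.} By \ref{C1}, a morphism $F \maps S(U) \to S(V)$ restricts to $F^1_1$ on $U$. It preserves the increasing filtration by word length, and induces $S(F^1_1)$ on the associated graded. Hence $F$ is an isomorphism if $F^1_1$ is.

\item \label{C3} \emph{Products.} The categorical product of two (dg) coalgebras is their tensor product, with projections $\id \otimes \epsilon$ and $\epsilon \otimes \id$. Moreover, $S(U) \otimes S(V) = S(U \oplus V)$.

\item \label{C4} \emph{Coderivations.} The derivation of $S(V)$ that extends a homogeneous linear map $V \to V$ is also a coderivation. Graded commutators of coderivations are coderivations. If $\theta$ is a locally nilpotent coderivation of degree $0$, then $e^\theta = \sum_{k} \theta^k/k!$ is a coalgebra automorphism, since
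\[
\Delta e^{\theta} = e^{\theta \otimes \id + \id \otimes \theta} \Delta = (e^\theta \otimes e^\theta)\Delta.
\]
\end{enumerate}

\section{Lie $n$-algebras}

\subsection{The category of Lie $n$-algebras} \label{sec:lna}

Fix $n \in \N \cup \{\infty\}$. We use the usual coalgebraic description of $L_\infty$-algebras \cite{LM}. A \textbf{Lie $n$-algebra} is a graded vector space $L$, concentrated in degrees $0 \leq i < n$, together with a codifferential $\delta$ on $S(\bs L)$. It has \textbf{finite type} if every $L_i$ is finite-dimensional. A \textbf{(weak) morphism} $f \maps L \to L'$ is a dg coalgebra morphism $F \maps S(\bs L) \to S(\bs L')$; as in \cite{Rogers}, we use the capital letter for the map of coalgebras. The resulting category is $\LnA$, and $\lnaft$ is its full subcategory of finite type objects.

The codifferential maps $\bs L$ to itself, where it equals $\bs \ell_1 \ds$ for a differential $\ell_1$ on $L$. Likewise $F^1_1 = \bs f_1 \ds$ for a chain map $f_1$. By \ref{C2}, we obtain the \textbf{tangent functor}
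\[
\LnA \to \Chain, \qquad L \mapsto (L,\ell_1), \quad f \mapsto f_1 .
\]

\begin{definition} \label{def:morphs}
A morphism $f$ in $\LnA$ is a \textbf{weak equivalence} when $f_1$ is a quasi-isomorphism, and a \textbf{fibration} when $f_1$ is onto in degrees $\geq 1$. An \textbf{acyclic fibration} is a morphism with both properties.
\end{definition}

Note the shift: $f$ is a fibration exactly when $F^1_1$ is onto in degrees $\geq 2$.

The zero Lie $n$-algebra is terminal. By \ref{C3}, the product of $L$ and $L'$ is $L \oplus L'$ with codifferential $\delta \otimes \id + \id \otimes \delta'$, and the tangent functor preserves this product. By \ref{C4}, every chain complex concentrated in degrees $0 \leq i <n$ is a Lie $n$-algebra, whose codifferential is the derivation extending the suspended differential. Such Lie $n$-algebras are called \textbf{abelian}.

\subsection{Factoring morphisms}

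\begin{proposition} \label{prop:factor}
Every morphism $f \maps L \to L'$ in $\LnA$ has a factorization
\[
L \xto{\jmath} L \oplus P \xto{\phi} L'
\]
in which $\jmath$ is a weak equivalence and $\phi$ is a fibration. Here $P$ is an abelian Lie $n$-algebra, which has finite type if $L'$ does.
\end{proposition}

\begin{proof}
Put $V = \bs L$ and $W = \bs L'$. Let $T$ be the direct sum of two copies of $W_{\geq 2}$, the second shifted down by one. We write $\hat{u}$ and $\bar{u}$ for the copies of $u \in W_{\geq 2}$, and define a differential by
\[
|\hat{u}| = |u|, \qquad |\bar{u}| = |u|-1, \qquad d\hat{u} = \bar{u}, \qquad d \bar{u} = 0 .
\]
Then $T$ is acyclic and lies in degrees $1 \leq i \leq n$. So $P := \ds T$ is an abelian Lie $n$-algebra, of finite type if $L'$ is. Let $\jmath$ be given by the inclusion $S(V) \subseteq S(V) \otimes S(T)$. It is a weak equivalence because $T$ is acyclic.

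Let $D = \delta' \otimes \id + \id \otimes d$ be the codifferential on $S(W) \otimes S(T) = S(W \oplus T)$. Let $h$ be the degree $+1$ derivation of this algebra with
\[
h(\bar{u}) = u \in W, \qquad h(\hat{u}) = 0, \qquad h(W) = 0 .
\]
By \ref{C4}, $h$ is a coderivation, and hence so is the degree $0$ map
\[
\theta := Dh + hD .
\]
It commutes with $D$, since $D\theta = DhD = \theta D$.

Give $S(W) \otimes S^k(T)$ weight $k$. Then $D$ preserves weight and $h$ lowers it by one, so $\theta$ lowers it by one. In particular, $\theta$ is locally nilpotent and vanishes on $S(W)$. Thus $e^\theta$ is a dg coalgebra automorphism that fixes $S(W)$ pointwise. Define $\phi$ by the composite of dg coalgebra morphisms
\begin{equation} \label{eq:Phi}
\Phi \maps S(V) \otimes S(T) \xto{F \otimes \id} S(W) \otimes S(T) \xto{e^\theta} S(W) \otimes S(T) \xto{\id \otimes \epsilon} S(W).
\end{equation}
On $S(V)$ this is $F$, so $\phi \jmath = f$. For $u \in W_{\geq 2}$ we have $\theta \hat{u} = h \bar{u} = u$ and $\theta u = 0$. Hence $e^\theta \hat{u} = \hat{u} + u$, and so $\Phi(\hat{u}) = u$. Therefore $\Phi^1_1$ is onto in degrees $\geq 2$, and $\phi$ is a fibration.
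\end{proof}

\begin{remark}
The object $L \oplus P$ is the one used in \cite[Sec.\ 3.3]{Rogers} to factor strict morphisms. There the map to $L'$ is found by induction on arity. Eq.\ \ref{eq:Phi} gives such a map in closed form, and for all weak morphisms: on $S(V) \otimes S^k(T)$ it is $\frac{1}{k!}\theta^k (F \otimes \id)$.
\end{remark}

\section{Pullbacks in $\LnA$}

A pullback is an equalizer of two morphisms out of a product, so we begin with equalizers.

\subsection{Equalizers}

\begin{proposition} \label{prop:equalizer}
Let $a,b \maps L \to L'$ be morphisms in $\LnA$ such that $a_1 - b_1$ is onto in degrees $\geq 1$. Then $a$ and $b$ have an equalizer in $\LnA$, and the tangent functor sends it to the inclusion of the subcomplex $\ker(a_1-b_1) \subseteq L$.
\end{proposition}

\begin{proof}
Put $V = \bs L$ and $W = \bs L'$, and let
\[
R := A^1 - B^1 \maps S(V) \to W, \qquad r := R \vert_V, \qquad K := \ker r, \qquad I := \im r .
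\]

\noindent \underline{Step (i)}: \emph{The equalizer of graded coalgebras is isomorphic to $S(K)$.}

The map $R$ takes values in $I$. In degrees $\geq 2$ this holds because $r$ is onto, and in degree $1$ it holds because $S(V)_1 = V_1$. Choose a linear retraction $p \maps V \to K$. By \ref{C1}, there is a coalgebra morphism
\[
\Psi \maps S(V) \to S(K \oplus I), \qquad \Psi^1 = (p \pr_V, \, R).
\]
Its linear part $(p,r) \maps V \to K \oplus I$ is bijective, so $\Psi$ is an isomorphism by \ref{C2}. Let $E := \Psi^{-1}(S(K))$. For every coalgebra morphism $H \maps C \to S(V)$ we have
\begin{equation} \label{eq:univ}
AH = BH \iff RH = 0 \iff (\Psi H)^1(C) \subseteq K \iff H(C) \subseteq E .
\end{equation}
The middle equivalence is the definition of $\Psi^1$, and the other two are \ref{C1}.

\medskip
\noindent \underline{Step (ii)}: \emph{The codifferential $\delta$ of $S(V)$ preserves $E$.}

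Since $\delta$ is a coderivation, $E + \delta E$ is a subcoalgebra of $S(V)$. The maps $A$ and $B$ agree on $E$ by \eqref{eq:univ}. They commute with the codifferentials, so they also agree on $\delta E$. Applying \eqref{eq:univ} to the inclusion of $E + \delta E$ now gives $\delta E \subseteq E$.

\medskip
Transport $\delta \vert_E$ to $S(K)$ along $\Psi$. Since $K \subseteq V$, this makes $\ds K$ a Lie $n$-algebra, and
\[
J := \Psi^{-1} \vert_{S(K)} \maps S(K) \to S(V)
\]
is an isomorphism onto the dg subcoalgebra $E$. By \eqref{eq:univ}, we have $AJ=BJ$, and every dg coalgebra morphism $H$ with $AH=BH$ factors uniquely through $J$. So $J$ is the equalizer. Finally, $\Psi(x) = (x,0)$ for $x \in K$, so the chain map $J^1_1$ is the inclusion $K \subseteq V$.
\end{proof}

\subsection{Base change of fibrations and acyclic fibrations}

\begin{cor} \label{cor:pullback}
Let $L' \xto{g} L'' \xleftarrow{f} L$ be a diagram in $\LnA$ with $f$ a fibration. Its pullback $\tilde{L}$ exists and is preserved by the tangent functor. The projection $q \maps \tilde{L} \to L'$ is a fibration, and it is acyclic if $f$ is.
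\end{cor}

\begin{proof}
Consider the morphisms $f \pr_L$ and $g \pr_{L'}$ from $L' \oplus L$ to $L''$. The difference of their tangent maps is $(x',x) \mapsto f_1x - g_1x'$, which is onto in degrees $\geq 1$. By Prop.\ \ref{prop:equalizer}, the pullback exists, and
\[
\tilde{L} = \{ (x',x) \in L' \oplus L \mid g_1x' = f_1x \}, \qquad q_1(x',x) = x'
\]
on the level of chain complexes. Thus $\ker q_1 \cong \ker f_1$, and $q_1$ is onto in every degree in which $f_1$ is. In particular, $q$ is a fibration.

Suppose that $f$ is acyclic. The image of $f_1$ contains $L''_1$, and hence all boundaries in $L''_0$. Since $H_0(f_1)$ is onto, $f_1$ is then onto in degree $0$ as well. So $f_1$ is a surjection with acyclic kernel. The same follows for $q_1$, which is therefore a quasi-isomorphism.
\end{proof}

\section{$\lnaft$ as a category of fibrant objects} \label{sec:CFO}

\begin{definition}[Sec.\ 1 \cite{Brown}]
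Consider a category with finite products, including a terminal object $\ast$, and with two classes of morphisms, the weak equivalences and the fibrations. Call a morphism in both classes an acyclic fibration. These data form a \textbf{category of fibrant objects} if:
\begin{enumerate}
\item isomorphisms are acyclic fibrations;
\item whenever two of $f$, $g$, $gf$ are weak equivalences, all three are;
\item fibrations are closed under composition;
\item fibrations admit pullbacks along all morphisms, and these are fibrations;
\item pullbacks of acyclic fibrations are acyclic fibrations;
\item each diagonal $X \to X \times X$ factors as a weak equivalence followed by a fibration;
\item each morphism $X \to \ast$ is a fibration.
\end{enumerate}
\end{definition}

\begin{theorem} \label{thm:main}
For every $n \in \N \cup \{\infty\}$, the classes of Def.\ \ref{def:morphs} make both $\lnaft$ and $\LnA$ into categories of fibrant objects.
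\end{theorem}

\begin{proof}
We first treat $\LnA$. Finite products were described in Sec.\ \ref{sec:lna}. Axioms 1, 2, 3 and 7 hold because $f \mapsto f_1$ is a functor and the corresponding statements hold for chain maps. Axioms 4 and 5 are Cor.\ \ref{cor:pullback}. Axiom 6 is Prop.\ \ref{prop:factor} applied to the diagonal.

Starting from finite type objects, the product $L \oplus L'$, the pullback $\tilde{L} \subseteq L' \oplus L$ and the object $L \oplus P$ all have finite type. Since $\lnaft$ is a full subcategory containing $0$, it inherits all of the axioms.
\end{proof}

The proof also recovers Rogers' statement about the tangent functor. Give $\Chain$ its projective structure, consisting of the quasi-isomorphisms and the maps that are onto in positive degrees.

\begin{cor}
The tangent functor $\lnaft \to \Chain$ is exact. That is, it preserves the terminal object, fibrations, acyclic fibrations, and pullbacks along fibrations.
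\end{cor}

\begin{proof}
Combine Def.\ \ref{def:morphs} with Cor.\ \ref{cor:pullback}.
\end{proof}

\subsection*{Comparison with earlier proofs}

For path objects, one must produce infinitely many structure maps that are compatible with the codifferentials. This is the job of the obstruction theory in \cite[Sec.\ 3.3]{Rogers}, and of the homotopy transfer theorem in \cite{BLX} and in the remark following \cite[Prop.\ 1]{Getzler}. In Prop.\ \ref{prop:factor}, the whole compatibility is the identity $D\theta = DhD = \theta D$. The complex $T$ has the right degrees and dimensions from the start, so no larger object has to be cut down afterwards.

For pullbacks, \cite[Sec.\ 4]{Rogers}, \cite[Lemma 2]{Getzler} and \cite[Prop.\ 4.5]{Jiang} write down a candidate structure and then verify identities among its components. Rogers and Jiang also strictify the fibration first. Our retraction $p$ plays the part of Getzler's projection onto the kernel. Rogers already uses the description of an equalizer as a largest subcoalgebra, following Sweedler \cite{Sweedler}, but only to identify a Lie $n$-algebra that he has constructed by hand. We prove the universal property \eqref{eq:univ} first, before any codifferential is involved. The Lie $n$-algebra structure then comes from the standard two-line argument in Step (ii), with no identities left to verify. The failure of fibrations to be onto in degree zero, which causes several case distinctions in \cite[Sec.\ 4.1]{Rogers}, is handled by the single equality $S(V)_1 = V_1$.

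\end{document}
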